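\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Subinvariance of uniform domains]{A short proof of the subinvariance of uniform domains in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniform domain, FQC mapping, quasihyperbolic metric, distance ratio metric, punctured domain}

\begin{abstract}
Let $E$ and $E'$ be real Banach spaces of dimension at least $2$, and let $f$ be a freely quasiconformal mapping of a domain $D\subset E$ onto a uniform domain $D'\subset E'$. Answering a question of V\"ais\"al\"a, Huang, Vuorinen and Wang showed that $f$ takes each uniform subdomain of $D$ to a uniform domain. We prove this by two chains of inequalities, obtained by applying the definition of free quasiconformality to $D$ with one point removed. The two classical facts about uniform domains that we use are proved as well.
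\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

In V\"ais\"al\"a's theory of quasiconformality in Banach spaces \cite{V90,V91}, the quasihyperbolic metric takes over the role of the modulus of a curve family. A homeomorphism is freely quasiconformal (FQC) when it distorts this metric in a controlled way in every subdomain. Euclidean theorems that rest on the modulus therefore need different proofs in this setting.

One such theorem is the subinvariance of uniform domains: a quasiconformal mapping onto a uniform domain in $\mathbb R^n$ sends uniform subdomains to uniform domains. It is a consequence of \cite[Remark, p.~121]{FHM} and \cite[Theorem 5.6]{V85}. In Banach spaces, V\"ais\"al\"a obtained the following version, which we quote from \cite{HVW} and will not use.

\begin{Thm}[{\cite[Theorem 2.44]{V98}}]\label{ThmA}
Let $f:D\to D'$ be a homeomorphism between domains in Banach spaces of dimension at least $2$, and let $f$ be $M$-bilipschitz in the quasihyperbolic metrics. If $D'$ and a subdomain $G$ of $D$ are $c$-uniform, then $f(G)$ is uniform with a constant depending only on $c$ and $M$.
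\end{Thm}

He asked in \cite[2.43]{V98} whether the same is true of FQC mappings. Huang, Vuorinen and Wang \cite[Theorem 1]{HVW} showed that it is. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}\label{main}
Let $D\subset E$ and $D'\subset E'$ be domains in real Banach spaces of dimension at least $2$, and let $f:D\to D'$ be $\psi$-FQC. If $D'$ is $a$-uniform and $D_1$ is a $c$-uniform subdomain of $D$, then $f(D_1)$ is $c'$-uniform with $c'=c'(a,c,\psi)$.
\end{thm}

The proof in \cite{HVW} takes a neargeodesic of $f(D_1)$ and verifies the two conditions of uniformity along it. This requires the theory of solid arcs, the local quasisymmetry of FQC mappings, and several lemmas comparing the distances to $\partial D$ and to $\partial D_1$ along the arc. The later work in metric spaces by Li, Huang, Wang and Zhou \cite{LHWZ}, and by Li, Vuorinen and Zhou \cite{LVZ} for weakly quasisymmetric mappings, also relies on solid arcs.

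The present proof uses none of these tools, and it never examines the image of an arc. The distance ratio metric of $D_1$ is the supremum of the distance ratio metrics of the domains $D\setminus\{p\}$, where $p\in D\setminus D_1$. The image of $D\setminus\{p\}$ is a uniform domain with one point removed, so it is already known to be uniform. This bounds the distance ratio metric of $D_1$ by that of $f(D_1)$, and the theorem follows at once.

The ingredients are not new. To deduce the invariance of uniformity from the distortion of the quasihyperbolic and distance ratio metrics is the method of Gehring and Osgood \cite{GO} for mappings of the whole Euclidean space; see also \cite{HKSV,Xie}. Testing free quasiconformality on once-punctured domains goes back to V\"ais\"al\"a \cite[Section 5]{V90}. The closest work we know is that of Li, Ponnusamy and Vuorinen \cite{LPV}. They use the uniformity of $E\setminus\{p\}$ to pass between the two metrics, and they derive an estimate like our key inequality \eqref{key} from quasisymmetry when $D=E$. They also show that no such estimate holds for the conformal mapping of a disk onto a slit disk. What we add is the observation that puncturing gives the estimate directly whenever $D'$ is uniform, and that this settles Theorem \ref{main}.

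Section \ref{sec-2} contains the definitions and two classical facts, Theorems \ref{ThmB} and \ref{ThmC}, neither of which involves a mapping. Theorem \ref{main} is proved in Section \ref{sec-3}. So that no difficulty is left in a citation, Section \ref{sec-4} gives short proofs of the two facts. A reader who knows them may omit it.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
The letters $E$ and $E'$ stand for real Banach spaces of dimension at least $2$, with norms $|\cdot|$. A domain is a nonempty connected open set. Because of the assumption on the dimension, a domain with one point removed is again a domain. For a point $z$ of a domain $G\subset E$, put
\[
d_G(z)=\dist(z,\partial G)=\dist(z,E\setminus G),
\]
with $d_E=\infty$. We write $\ell(\gamma)$ for the length of an arc $\gamma$, and $\gamma[u,v]$ for its subarc between $u$ and $v$. When a homeomorphism $f$ is given, primes on points and sets indicate images: $x'=f(x)$ and $G'=f(G)$.

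\subsection{Uniform domains}
The following notion is due to Martio and Sarvas \cite{MS}.

\begin{defin}\label{def-uniform}
Let $c\ge1$. A domain $G$ is \emph{$c$-uniform} if any two points $x,y\in G$ are the endpoints of a rectifiable arc $\gamma\subset G$ such that
\begin{enumerate}
\item $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_G(z)$ for every $z\in\gamma$;
\item $\ell(\gamma)\le c\,|x-y|$.
\end{enumerate}
\end{defin}

\subsection{The quasihyperbolic and distance ratio metrics}
Let $G\ne E$ be a domain. The \emph{quasihyperbolic length} of a rectifiable arc $\gamma\subset G$ is $\ell_{k_G}(\gamma)=\int_\gamma |dz|/d_G(z)$. The \emph{quasihyperbolic metric} \cite{GP} and the \emph{distance ratio metric} \cite{GO,Vu} are
\[
k_G(x,y)=\inf_\gamma\ell_{k_G}(\gamma),\qquad
j_G(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d_G(x),d_G(y)\}}\Big),
\]
where $\gamma$ runs over the rectifiable arcs in $G$ from $x$ to $y$. On such an arc, $d_G\le d_G(x)+t$ at arc length $t$ from $x$. Integration gives
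\begin{equation}\label{length}
\ell_{k_G}(\gamma)\ge\log\Big(1+\frac{\ell(\gamma)}{d_G(x)}\Big),
\end{equation}
and hence the familiar inequalities
\begin{equation}\label{kj}
k_G(x,y)\ge j_G(x,y)\ge\Big|\log\frac{d_G(x)}{d_G(y)}\Big|.
\end{equation}

Now let $G$ be a proper subdomain of a domain $D\subset E$. The complement of $G$ is the union of the complements of the domains $D\setminus\{p\}$, $p\in D\setminus G$. Thus $d_G=\inf_p d_{D\setminus\{p\}}$ on $G$, and therefore
\begin{equation}\label{sup}
j_G(x,y)=\sup_{p\in D\setminus G}j_{D\setminus\{p\}}(x,y)\qquad\text{for }x,y\in G.
\end{equation}

We shall use two results from \cite{V91}. In $\mathbb R^n$, the first is due to Gehring and Osgood \cite{GO}; see also \cite[2.50]{Vu}.

\begin{Thm}[{\cite[Theorem 6.16]{V91}}]\label{ThmB}
Let $G\ne E$ be a domain.
\begin{enumerate}
\item If $G$ is $c$-uniform, then $k_G\le A\,j_G$ with $A=A(c)\ge1$.
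\item If $k_G\le A\,j_G+B$ for some $A\ge1$ and $B\ge0$, then $G$ is $c$-uniform with $c=c(A,B)$.
\end{enumerate}
\end{Thm}

\begin{Thm}[{\cite[6.5 and 6.7]{V91}}]\label{ThmC}
If $G\subset E$ is a $c$-uniform domain, possibly $E$ itself, and $p\in G$, then $G\setminus\{p\}$ is $c_0$-uniform with $c_0=c_0(c)$.
\end{Thm}

\subsection{FQC mappings}

\begin{defin}\label{def-fqc}
Let $\psi:[0,\infty)\to[0,\infty)$ be a homeomorphism with $\psi(t)\ge t$. A homeomorphism $f:D\to D'$ between domains in $E$ and $E'$ is \emph{$\psi$-FQC} if
\[
k_{G'}(x',y')\le\psi\big(k_G(x,y)\big)\quad\text{and}\quad
k_G(x,y)\le\psi\big(k_{G'}(x',y')\big)
\]
for every subdomain $G\ne E$ of $D$ and all $x,y\in G$.
\end{defin}

We apply this only to proper subdomains $G$ of $D$. For these, $G\ne E$ and $G'\ne E'$ hold automatically, so the cases $D=E$ and $D'=E'$ need no separate treatment. The next fact is standard.

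\begin{prop}\label{coarse}
Let $f:D\to D'$ be $\psi$-FQC, and put $M=\psi(1)$. If $G$ is a proper subdomain of $D$ and $x,y\in G$, then
\[
k_{G'}(x',y')\le M\,k_G(x,y)+M\quad\text{and}\quad k_G(x,y)\le M\,k_{G'}(x',y')+M.
\]
\end{prop}

\begin{proof}
Let $n$ be the integer with $k_G(x,y)<n\le k_G(x,y)+1$. Join $x$ to $y$ by an arc of quasihyperbolic length less than $n$, and cut it into $n$ pieces of quasihyperbolic length at most $1$. The endpoints of each piece have images at $k_{G'}$-distance at most $M$. Hence $k_{G'}(x',y')\le Mn$. The same argument applies to $f^{-1}$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-3}

\noindent{\bf Basic assumption.}
Let $f$, $D$, $D'$ and $D_1$ be as in Theorem \ref{main}, and put $M=\psi(1)$. If $D_1=D$, then $D_1'=D'$ is $a$-uniform, so we assume that $D_1\ne D$. By Theorem \ref{ThmB}(1), there is $c_1=c_1(c)\ge1$ with
\begin{equation}\label{source}
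k_{D_1}\le c_1\,j_{D_1}.
\end{equation}
By Theorems \ref{ThmC} and \ref{ThmB}(1), there is $a_1=a_1(a)\ge1$ with
\begin{equation}\label{target}
k_{D'\setminus\{p'\}}\le a_1\,j_{D'\setminus\{p'\}}\qquad\text{for every }p\in D.
\end{equation}
The theorem will follow from the inequality
\begin{equation}\label{key}
j_{D_1}(x,y)\le a_1M\,j_{D_1'}(x',y')+M\qquad\text{for all }x,y\in D_1.
\end{equation}

\subsection{The proof of \eqref{key}}
Let $p\in D\setminus D_1$. We apply \eqref{kj}, then Proposition \ref{coarse} with $G=D\setminus\{p\}$, and then \eqref{target}:
\begin{align*}
j_{D\setminus\{p\}}(x,y)\le k_{D\setminus\{p\}}(x,y)
&\le M\,k_{D'\setminus\{p'\}}(x',y')+M\\
&\le a_1M\,j_{D'\setminus\{p'\}}(x',y')+M.
\end{align*}
As $p$ runs over $D\setminus D_1$, its image $p'$ runs over $D'\setminus D_1'$. Taking the supremum and using \eqref{sup} on both sides, we obtain \eqref{key}.

\subsection{The proof of Theorem \ref{main}}
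For all $x,y\in D_1$, Proposition \ref{coarse} with $G=D_1$, followed by \eqref{source} and \eqref{key}, gives
\begin{align*}
k_{D_1'}(x',y')\le M\,k_{D_1}(x,y)+M
&\le c_1M\,j_{D_1}(x,y)+M\\
&\le a_1c_1M^2\,j_{D_1'}(x',y')+c_1M^2+M.
\end{align*}
By Theorem \ref{ThmB}(2), the domain $D_1'$ is $c'$-uniform, where $c'$ depends only on $a$, $c$ and $M$.\qed

\begin{rem}
The constant $c'$ depends on $\psi$ only through the number $\psi(1)$. Moreover, \eqref{key} holds for every proper subdomain $D_1$ of $D$, uniform or not.
\end{rem}

\section{The proofs of Theorems \ref{ThmB} and \ref{ThmC}}\label{sec-4}

The proof of Theorem \ref{ThmB}(1) is the usual one. For Theorem \ref{ThmB}(2) we follow the plan of Gehring and Osgood \cite{GO}, with an almost shortest arc in place of a geodesic and one integration in place of their dyadic subdivision. Theorem \ref{ThmC} is proved by the usual detour around the puncture.

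\subsection{The proof of Theorem \ref{ThmB}}
We omit the subscript $G$. Let $x$ and $y$ be distinct points of $G$.

(1) Take an arc $\gamma$ as in Definition \ref{def-uniform}. If $z\in\gamma$ lies at arc length $t\le\ell(\gamma)/2$ from $x$, then $d(x)+t\le d(z)+2t\le 3c\,d(z)$. So the half of $\gamma$ that starts at $x$ has quasihyperbolic length at most
\[
3c\log\Big(1+\frac{c\,|x-y|}{d(x)}\Big)\le 3c^2j(x,y),
\]
by Bernoulli's inequality. The same holds for the other half, and so $k\le6c^2j$.

\smallskip
(2) Put $r=|x-y|$. If $d(x)\ge2r$, then the line segment from $x$ to $y$ satisfies Definition \ref{def-uniform} with $c=1$. Suppose that $d(x)<2r$, and choose an arc $\gamma$ from $x$ to $y$ with $\ell_k(\gamma)\le k(x,y)+1$. By the triangle inequality for $k$,
\begin{equation}\label{short}
\ell_k(\gamma[u,v])\le k(u,v)+1\le A\,j(u,v)+B+1\qquad\text{for all }u,v\in\gamma.
\end{equation}
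Put $K=4A^2+2B+2$ and $N=A\log(1+3K)+B+1$. We first show that
\begin{equation}\label{deep}
\ell(\beta)\le K\max_{z\in\beta}d(z)\qquad\text{for every closed subarc }\beta\text{ of }\gamma.
\end{equation}

Write $L=\ell(\beta)$ and $m=\max_\beta d$. For $0<t\le m$, let $\beta_t=\{z\in\beta:d(z)\ge t\}$. The first and last points $u,v$ of $\beta_t$ satisfy $\beta_t\subset\gamma[u,v]$ and $j(u,v)\le\log(1+L/t)\le\sqrt{L/t}$. By Fubini's theorem and \eqref{short},
\begin{align*}
L=\int_0^m\!\int_{\beta_t}\frac{|dz|}{d(z)}\,dt
&\le\int_0^m\big(A\sqrt{L/t}+B+1\big)\,dt\\
&=2A\sqrt{Lm}+(B+1)m\le\frac L2+(2A^2+B+1)m.
\end{align*}
This proves \eqref{deep}.

Let $\alpha_1$ and $\alpha_2$ be closed subarcs of $\gamma$ of the same length $\lambda>0$, with $\dist(\alpha_1,\alpha_2)\le\lambda$. Let $u\in\alpha_1$ and $v\in\alpha_2$ maximize $d$ on these subarcs. Since $|u-v|\le3\lambda$, \eqref{deep} and \eqref{short} give
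\begin{equation}\label{pair}
\min\{d(u),d(v)\}\ge\lambda/K\quad\text{and}\quad\ell_k(\gamma[u,v])\le N.
\end{equation}
We use this once for each condition of Definition \ref{def-uniform}.

Given $z\in\gamma\setminus\{x,y\}$, let $\lambda=\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}$, and let $\alpha_1,\alpha_2$ be the two subarcs of length $\lambda$ with endpoint $z$. Then $z\in\gamma[u,v]$, so \eqref{pair} and \eqref{kj} yield
\[
\lambda\le K\,d(u)\le Ke^N d(z).
\]

If $\ell(\gamma)>2r$, let $\alpha_1,\alpha_2$ be the initial and final subarcs of $\gamma$ of length $\lambda=r$. Then $d(u)\le d(x)+r<3r$, so \eqref{pair} and \eqref{length} yield
\[
\ell(\gamma)\le2r+\ell(\gamma[u,v])\le2r+(e^N-1)\,d(u)\le3e^Nr.
\]
The last bound also holds if $\ell(\gamma)\le2r$. Since $K\ge3$, the domain $G$ is $Ke^N$-uniform.\qed

\subsection{The proof of Theorem \ref{ThmC}}
We may take $p=0$. Put $G_0=G\setminus\{0\}$ and $r=d_G(0)/2\in(0,\infty]$. For $z\in G_0$ we have $d_{G_0}(z)=\min\{|z|,d_G(z)\}$ and $2r-|z|\le d_G(z)\le 2r+|z|$. Hence
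\begin{equation}\label{density}
d_{G_0}(z)=|z|\ \text{ if }|z|\le r,\qquad d_{G_0}(z)\ge\tfrac13d_G(z)\ \text{ if }|z|\ge r.
\end{equation}

Let $0<|u|\le r$ and $0<|v|\le r$. In a two-dimensional subspace containing $u$ and $v$, go radially from $u$ to the circle $|z|=|v|$, and then to $v$ along the shorter arc of this circle. A circle of radius $\rho$ in a normed plane has length at most $8\rho$ (Go\l\k{a}b's classical bound; see \cite[Chapter 4]{Th}). So \eqref{density} gives
\begin{equation}\label{detour}
k_{G_0}(u,v)\le\Big|\log\frac{|u|}{|v|}\Big|+4.
\end{equation}

Now let $x,y\in G_0$. By \eqref{kj},
\[
\Big|\log\frac{|x|}{|y|}\Big|\le j_{E\setminus\{0\}}(x,y)\le j_{G_0}(x,y).
\]
If $G=E$, then $r=\infty$, and \eqref{detour} already gives $k_{G_0}\le j_{G_0}+4$.

If $G\ne E$, let $\gamma$ be any rectifiable arc from $x$ to $y$ in $G$. We claim that
\[
k_{G_0}(x,y)\le3\,\ell_{k_G}(\gamma)+j_{G_0}(x,y)+4.
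\]
This follows from \eqref{density} if $\gamma$ misses the ball $\{|z|\le r\}$. Otherwise, let $u$ and $v$ be the first and last points of $\gamma$ in this ball. Each of $\gamma[x,u]$ and $\gamma[v,y]$ is a single point or lies in $\{|z|\ge r\}$, so $k_{G_0}(x,u)+k_{G_0}(v,y)\le3\,\ell_{k_G}(\gamma)$. Also $|u|=\min\{|x|,r\}$ and $|v|=\min\{|y|,r\}$, so \eqref{detour} gives
\[
k_{G_0}(u,v)\le\Big|\log\frac{|x|}{|y|}\Big|+4\le j_{G_0}(x,y)+4.
\]
The claim follows by addition. Taking the infimum over $\gamma$ and using $k_G\le6c^2j_G\le6c^2j_{G_0}$, we obtain
\[
k_{G_0}\le(18c^2+1)\,j_{G_0}+4.
\]
In both cases, Theorem \ref{ThmB}(2) completes the proof.\qed

\end{document}
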